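\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Uniform $L^p-L^{p'}$ estimates for matrix Schr\"odinger equations,\\ with optimal dependence on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matrix Schr\"odinger equations on the half-line with an arbitrary selfadjoint boundary condition, and on the line. We prove the $L^p-L^{p'}$ estimate with the constant $C\exp(c_p\int_0^\infty x|V(x)|\,dx)$, where $C$ is absolute. The estimate is therefore uniform in the size of the matrices, in the boundary condition and in the behavior at zero energy, and it holds for operator-valued potentials. The exponent $c_p$ is explicit and changes form at $p=8/7$. For every $p\in[1,2]$ the constant is optimal up to an absolute factor, already in the scalar case. If the weight $x$ is replaced by $\min(x,\sqrt{|t|})$, the estimate holds for every integrable potential. We also obtain Strichartz estimates with constants of optimal order.
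\end{abstract}

\section{Introduction.}

We are concerned with the decay in time of the solutions to
\begin{equation}\label{MS}
\begin{cases}
i\partial_tu(t,x)=(-\partial_x^2+V(x))u(t,x),\qquad t\in\R,\ x\in\R^+:=(0,\infty),\\
u(0,x)=u_0(x),\\
-B^\dagger u(t,0)+A^\dagger(\partial_xu)(t,0)=0.
\end{cases}
\end{equation}
Here $u$ has values in $\mathbb C^n$, $V(x)$ is a selfadjoint $n\times n$ matrix, and the constant matrices $A,B$ satisfy $B^\dagger A=A^\dagger B$ and $A^\dagger A+B^\dagger B>0$. Such systems describe scattering with $n$ coupled channels and, for diagonal $V$, star graphs with $n$ edges. Let $H$ be the associated Hamiltonian and let $P_{\rm c}$ be the projector onto its continuous subspace. Naumkin and Weder \cite[Theorem 1.1]{NW} proved that if
\begin{equation}\label{faddeev}
\int_0^\infty(1+x)|V(x)|\,dx<\infty,
\end{equation}
then
\begin{equation}\label{old}
\|e^{-itH}P_{\rm c}\|_{\mathcal B(L^p,L^{p'})}\le\frac{C(n,A,B,V)}{|t|^{1/p-1/2}},\qquad1\le p\le2,\quad\frac1p+\frac1{p'}=1.
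\end{equation}

Their constant comes from Wiener's theorem, applied after an expansion of the Jost matrix at zero energy, and the proof gives no bound for it. In particular, it does not tell whether the constant stays bounded when $n\to\infty$, when the boundary condition varies, or when an eigenvalue approaches zero.

We prove that the constant is controlled by $\int_0^\infty x|V(x)|\,dx$ alone, and we find its largest possible size, up to an absolute factor, for every $p$. Our estimate requires neither \eqref{faddeev} nor a finite number of channels.

\subsection*{Notation.}

Throughout, $\K$ is a separable complex Hilbert space, for instance $\mathbb C^n$. Scalar products are antilinear in the first entry. We write $|\cdot|$ for the norm in $\K$ and for the operator norm, and $\dagger$ for the adjoint. The Lebesgue and Sobolev spaces of $\K$-valued functions on $\R^+$ are $L^p$ and $W_{1,p}$. The norms of $L^p$ and of $\mathcal B(L^p,L^q)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$. Integrals of operator-valued functions are taken in the strong sense. A prime on a function is a derivative in $x$, and a dot is a derivative in $k$. \emph{The letter $C$ always stands for an absolute constant}, whose value may change.

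\subsection{Main results.}

Let $V:\R^+\to\mathcal B(\K)$ be strongly measurable. We assume only that
\begin{equation}\label{hyp}
V(x)=V(x)^\dagger,\qquad\int_0^\infty\min(x,1)\,|V(x)|\,dx<\infty .
\end{equation}
This allows all integrable selfadjoint potentials, as well as Coulomb singularities at the origin. Put $\tau u:=-u''+Vu$. Let $\mathcal D$ be the space of all $u\in L^2$ such that $u,u'$ are locally absolutely continuous on $\R^+$ and $\tau u\in L^2$. A \emph{selfadjoint realization} is any selfadjoint operator $H$ in $L^2$ that is the restriction of $\tau$ to a subspace of $\mathcal D$. We denote by $P_+$ its spectral projector for $(0,\infty)$. If $\K=\mathbb C^n$ and $V$ is integrable, the Hamiltonian of \eqref{MS} is such a realization and $P_+=P_{\rm c}$; see \cite{AW} and \cite[Section 2]{NW}.

We define
\[
N_V(r):=\int_0^\infty\min(x,r)\,|V(x)|\,dx,\qquad0<r\le\infty,
\]
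and
\begin{equation}\label{cp}
c_p:=\begin{cases}
2\left(\sqrt{1+1/p'}-\sqrt{1/p'}\right)^2,&1\le p\le8/7,\\[4pt]
\frac83\left(\frac1p-\frac12\right),&8/7\le p\le2.
\end{cases}
\end{equation}
Thus $c_1=2$, $c_{8/7}=1$ and $c_2=0$.

\begin{theorem}[The uniform $L^p-L^{p'}$ estimate]\label{main}
Assume \eqref{hyp}, and let $H$ be any selfadjoint realization. Then, for $1\le p\le2$ and $t\ne0$,
\begin{equation}\label{est}
\|e^{-itH}P_+\|_{p\to p'}\le\frac{C}{|t|^{1/p-1/2}}\exp\Big(c_p\,N_V\big(\sqrt{|t|}\big)\Big).
\end{equation}
In particular, \eqref{old} holds with the constant $C\exp\big(c_p\int_0^\infty x|V(x)|\,dx\big)$.
\end{theorem}

\begin{theorem}[The estimate for the derivative]\label{sob}
Assume in addition \eqref{faddeev}. Then, for $u\in W_{1,1}$ and $t\neq0$,
\[
\|\partial_xe^{-itH}P_+u\|_\infty\le\frac{C\,e^{2N_V(\infty)}}{\sqrt{|t|}}\big(\|u'\|_1+\|V\|_1\|u\|_1\big).
\]
\end{theorem}

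A pair $(\rho,r)$ is called admissible if $2/\rho=1/2-1/r$ and $2\le r\le\infty$.

\begin{theorem}[Strichartz estimates]\label{str}
Let $V$ and $H$ be as in Theorem \ref{main}. Let $\Omega\subset\R$ be an interval with $N:=N_V(\sqrt{|\Omega|})<\infty$, and let $t_0\in\overline\Omega$. For admissible pairs $(\rho,r)$ and $(\tilde\rho,\tilde r)$,
\begin{align*}
\|e^{-itH}P_+\varphi\|_{L^\rho(\Omega,L^r)}&\le Ce^{c_{r'}N/2}\|\varphi\|_2,\\
\Big\|\int_{t_0}^te^{-i(t-s)H}P_+g(s)\,ds\Big\|_{L^\rho(\Omega,L^r)}&\le Ce^{(c_{r'}+c_{\tilde r'})N/2}\|g\|_{L^{\tilde\rho'}(\Omega,L^{\tilde r'})}.
\end{align*}
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Let $\K=\mathbb C$, $1\le p\le2$ and $N\ge0$. Consider any one of the following: the half-line with the Neumann condition, the half-line with the Dirichlet condition, or the full-line with no point interaction. There is a real $V\in C_0^\infty(\R^+)$ with $\int x|V(x)|\,dx\le N$ such that $P_+=I$ and
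\[
\sup_{t\neq0}|t|^{1/p-1/2}\|e^{-itH}\|_{p\to p'}\ge C^{-1}e^{c_pN}.
\]
Moreover, if $(\rho,p')$ is admissible, then $\|e^{-itH}\varphi\|_{L^\rho(\R,L^{p'})}\ge C^{-1}e^{c_pN/2}\|\varphi\|_2$ for some $\varphi\ne0$.
\end{theorem}

Hence the supremum of the best constant in \eqref{old}, over all $n$, all $A,B$ and all $V$ with $\int x|V|\le N$, lies between $C^{-1}e^{c_pN}$ and $Ce^{c_pN}$.

\subsubsection{The equation on the full-line.}

Let $Q:\R\to\mathcal B(\K)$ be strongly measurable and selfadjoint, with $\int_\R\min(|x|,1)|Q(x)|\,dx<\infty$. Selfadjoint realizations $H_\R$ of $-\partial_x^2+Q$ on $\R\setminus\{0\}$ are defined as above. For integrable $Q$ they include the usual Schr\"odinger operator and all the point interactions at $x=0$.

\begin{corollary}[The full-line case]\label{line}
Theorems \ref{main} and \ref{str} hold for $H_\R$, with $\int_\R\min(|x|,r)|Q(x)|\,dx$ in place of $N_V(r)$. If $\K=\mathbb C$, they also hold for the form sum $-\partial_x^2+Q$ with a finite real measure $Q$, with $\int_\R\min(|x|,r)\,d|Q|(x)$ in place of $N_V(r)$.
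\end{corollary}

\subsection*{Comments on the results and on the literature.}

For the scalar equation on the line, the $L^p-L^{p'}$ estimate is due to Weder \cite{W1}. Goldberg and Schlag \cite{GS} reached the condition $\int(1+|x|)|V|<\infty$ in the generic case, and Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} reached it in the exceptional case. Weder \cite{W2} treated the scalar Dirichlet problem on the half-line with $\int x|V|<\infty$. Grecu and Ignat \cite{GI} treated star graphs with $V=0$ and general vertex conditions. The work closest to ours is \cite{NW}. It was followed by Weder's proof \cite{W3} that under \eqref{faddeev} the wave operators are bounded in $L^p$, $1<p<\infty$. These results concern one fixed operator. We know of no earlier determination of the growth of the constant, even for the scalar equation on the line.

Theorems \ref{main} and \ref{sob} give a uniform version of the $W_{1,1}-W_{1,\infty}$ estimate in \cite[Proposition 3.1]{NW}. The Sobolev estimates of \cite{NW} for $p>1$ are interpolated from this one and an energy estimate, and we claim no uniformity for them.

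Duboscq, Durand-Simonnet and Le Coz \cite{DDL} recently proved the $L^1-L^\infty$ estimate for $Q=\sum_j\alpha_j\delta(\cdot-j)$. They assume that $\sum j^2|\alpha_j|<\infty$, or that $\sum|j|^{1+\mu}|\alpha_j|<\infty$ for some $\mu>0$ and zero is not a resonance. By Corollary \ref{line}, $\sum|j||\alpha_j|<\infty$ suffices in all cases.

Potentials with infinite first moment have been studied under structural assumptions. See \cite{HKT,KTT,KT} for inverse square potentials and their perturbations, and Hoshiya and Taira \cite{HT} for smooth attractive Coulomb-like potentials. Estimate \eqref{est} uses only the size of $V$, and it does not recover those results. It gives, for example, the decay $|t|^{-(1/p-1/2)+o(1)}$ whenever $|V(x)|=o(x^{-2})$ at infinity. The examples in Theorem \ref{opt} are modeled on the non-Friedrichs realizations of $-\partial_x^2+a(a+1)x^{-2}$, for which Holzleitner, Kostenko and Teschl \cite{HKT} found a loss of decay.

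Our proof uses neither Wiener's theorem nor an expansion at zero energy. The classical time delay formula of Wigner \cite{Wi} and Smith \cite{Sm} expresses the derivative of the scattering matrix $S$ in terms of the Jost solution and of $S$ itself. Since $S$ is unitary, this bounds $k\dot S(k)$ independently of the boundary condition. Bounds of this type suffice for the oscillatory integrals, as in \cite{HT}. The optimal exponent comes from a scalar Riccati equation, and from the fact that a large bound for the time delay is compensated by a better bound for the spectral projectors (Proposition \ref{major}(c)). The part of $V$ in $x>\sqrt{|t|}$ is handled by a Born series, as the high energies are in \cite{GS}.

\medskip
Section \ref{scat} contains the stationary estimates. In Section \ref{proofs} we prove Theorems \ref{main}--\ref{str} and Corollary \ref{line}. In Section \ref{lower} we prove Theorem \ref{opt}.

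\section{Scattering for Matrix Schr\"odinger Equations.}\label{scat}

In this section and the next, $V$ satisfies \eqref{hyp} and $H$ is a selfadjoint realization.

\subsection{Local estimates and a scalar majorant.}

\begin{proposition}\label{local}
If $\Omega\subset\R^+$ is a compact interval of length at least $1/2$ and $u\in\mathcal D$, then
\[
\sup_\Omega(|u|+|u'|)\le C\Big(1+\int_\Omega|V|\Big)^{3/2}\big(\|u\|_{L^2(\Omega)}+\|\tau u\|_{L^2(\Omega)}\big).
\]
\end{proposition}

\begin{proof}
On any subinterval of length $h$ we have $\sup(|u|+h|u'|)\le C_0\big(h^{-1}\int|u|+h\int|u''|\big)$, with $C_0$ absolute. Insert $u''=Vu-\tau u$ and take $h^{-1}=4+2C_0\int_\Omega|V|$. The term with $V$ is absorbed by the left-hand side, and Schwarz's inequality finishes the proof.
\end{proof}

Let $v\ge0$ be a function on $(0,1)$ with $\N:=\int_0^1xv(x)\,dx<\infty$. We call the solution of
\[
w''=vw\ \text{ on }(0,1],\qquad w(1)=1,\qquad w'(1)=-1,
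\]
the \emph{majorant} associated with $v$. It satisfies $w(x)=2-x+\int_x^1(z-x)v(z)w(z)\,dz$, so it is decreasing and $w\ge1$. Comparing Volterra series term by term, we see that for operator-valued $Y$ and $U$,
\begin{equation}\label{comp}
Y''=UY,\quad|U|\le v\qquad\Longrightarrow\qquad|Y(x)|\le w(x)\max(|Y(1)|,|Y'(1)|).
\end{equation}

\begin{proposition}\label{major}
Let $8\le q\le\infty$, $\theta:=1/q$ and $\gamma:=(\sqrt{1+\theta}-\sqrt\theta)^2\in[1/2,1]$. With all norms taken on $(0,1)$, the following hold.
\begin{enumerate}
\item[(a)] $\|w\|_2\le Ce^{\N/3}$ and $\|w\|_q\le Ce^{\gamma\N}$.
\item[(b)] If $q\ge80$, then $\|w\|_2\|w\|_q\le Ce^{\gamma\N}$.
\item[(c)] If $|V|\le v$ on $(0,1)$ and $u\in\mathcal D$, then $\|w\|_2\|u\|_q\le Ce^{\gamma\N}(\|u\|_2+\|\tau u\|_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The Riccati equation.} Write $x=e^{-s}$ and $\ell(s):=-xw'(x)/w(x)>0$. Then
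\begin{equation}\label{ric}
\frac{d\ell}{ds}+\ell+\ell^2=x^2v(x),\qquad\ell(0)=1.
\end{equation}
Hence $\ell(s)+\int_0^s(\ell+\ell^2)\le\N+1$, and $\ell^*:=\sup\ell\in[1,\infty)$. Define
\[
F(\ell):=\ell+\ell^2-(\ell-1)_+^2,\qquad\nu(s):=\int_0^sF(\ell(s_1))\,ds_1,\qquad\nu_\infty:=\nu(\infty).
\]
If $\ell(s_0)>3$, let $s_1$ be the first point after $s_0$ where $\ell=3$. On $[s_0,s_1]$ we have $3(\ell-1)^2\ge\ell+\ell^2\ge-d\ell/ds$. Therefore $\int_0^\infty(\ell-1)_+^2\ge(\ell^*-3)/3$, and
\begin{equation}\label{gain}
\nu_\infty\le\N+2-\ell^*/3.
\end{equation}
The function $F$ is convex. For $1/3\le g\le1$, its tangent at $(1-g)/(2g)\in[0,1]$ gives
\begin{equation}\label{tan}
\ell\le gF(\ell)+\vartheta(g)\quad\text{for all }\ell\ge0,\qquad\vartheta(g):=\frac{(1-g)^2}{4g}.
\end{equation}
Integrating, we obtain
\begin{equation}\label{growth}
w(e^{-s_1})\le w(e^{-s})\exp\big(g(\nu(s_1)-\nu(s))+\vartheta(g)(s_1-s)\big),\qquad0\le s\le s_1.
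\end{equation}
We shall use the values $\vartheta(1)=0$, $\vartheta(\gamma)=\theta$, $\vartheta(4/5)=1/80$, $\vartheta(2/5)=9/40$ and $\vartheta(1/3)=1/3$.

\emph{Proof of (a).} Put $\Delta(s):=\nu_\infty-\nu(s)$ and $\widetilde w(x):=w(x)e^{\Delta(s)/3}\ge w(x)$. By \eqref{growth} with $g=1/3$,
\begin{equation}\label{L2}
\int_0^xw^2\le3x\,\widetilde w(x)^2.
\end{equation}
We claim that
\begin{equation}\label{Lq}
\|\widetilde w\|_{L^q(0,x)}\le2w(x)e^{\gamma\Delta(s)}.
\end{equation}
For $q=\infty$ this follows from \eqref{growth} with $g=1$. For finite $q$ let $Z(s):=e^{-s}\widetilde w(e^{-s})^q$. As $\ell\le F(\ell)$, we have $dZ/ds\le(\frac23qF(\ell)-1)Z$. Also, \eqref{growth} with $g=\gamma$ gives $Z(s_1)\le Z(s)e^{q(\gamma-1/3)(\nu(s_1)-\nu(s))}$ for $s_1\ge s$. Since $F(\ell)=d\nu/ds$ and $\gamma-1/3\ge1/6$,
\[
\int_s^\infty Z\le Z(s)+\frac{2q}3\int_s^\infty F(\ell)Z\le4Z(s)e^{q(\gamma-1/3)\Delta(s)}=4x\,w(x)^qe^{q\gamma\Delta(s)}.
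\]
This proves \eqref{Lq}. Part (a) follows from \eqref{L2} and \eqref{Lq} at $x=1$, and \eqref{gain}.

\emph{Proof of (b).} Here $\gamma\ge4/5$. Since $w$ decreases, \eqref{Lq} gives $\|w\|_q\le3w(e^{-s})e^{\gamma\Delta(s)}$ for every $s$. By \eqref{growth} with $g=2/5$,
\[
\|w\|_q^2\|w\|_2^2\le9\int_0^\infty w(e^{-s})^4e^{2\gamma\Delta(s)-s}ds\le9e^{2\gamma\nu_\infty}\int_0^\infty e^{(8/5-2\gamma)\nu(s)-s/10}ds\le90e^{2\gamma\nu_\infty}.
\]

\emph{Proof of (c).} Assume that $\|u\|_2+\|\tau u\|_2=1$. On $[1/2,1]$, Proposition \ref{local} and (a) give $\|w\|_2|u|\le C(1+\N)^{3/2}e^{\N/3}\le Ce^{\gamma\N}$.

Now fix $x=e^{-s}\le1/2$. Let $\Phi''=V\Phi$ and $\varphi''=v\varphi$, with Cauchy data $(0,I)$ and $(0,1)$ at $x$. On $[x,1]$ the Volterra series give $|\Phi|\le\varphi$ and $|\Phi'|\le\varphi'$. Moreover, $\varphi$ is convex, and $\varphi'w+\varphi|w'|=w(x)$ because the Wronskian is constant. Hence
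\begin{equation}\label{Phi}
|\Phi'(z)|\le\frac{w(x)}{w(z)},\qquad|\Phi(z)|\le z\,\frac{w(x)}{w(z)},\qquad x\le z\le1.
\end{equation}
Let $\mathcal I:=\int_x^1w^2\ge1/2$, and let $\rho(z):=c(1-z)w(z)^2$, with $c$ such that $\int_x^1\rho=1$. As $1-z$ and $w^2$ both decrease, Chebyshev's integral inequality gives $c\le4/\mathcal I$. With $\eta(z):=\int_z^1\rho$ we have
\[
2\rho+z|\rho'|\le5c\,\ell^*w^2,\qquad\eta\le\min(1,cw^2)\le\sqrt c\,w.
\]
Multiply the identity $\Phi'(z)^\dagger u(z)-\Phi(z)^\dagger u'(z)=u(x)+\int_x^z\Phi^\dagger\tau u$ by $\rho(z)$ and integrate by parts. There are no boundary terms, since $\Phi(x)=0$ and $\rho(1)=0$. We get
\[
u(x)=\int_x^1(2\rho\Phi'+\rho'\Phi)^\dagger u\,dz-\int_x^1\eta\,\Phi^\dagger\tau u\,dz.
\]
By \eqref{Phi} and Schwarz's inequality, $|u(x)|\le C\ell^*w(x)\mathcal I^{-1/2}$.

Next, $(zw^2)'=(1-2\ell)w^2$, so $xw(x)^2\le1+2\ell^*\mathcal I\le4\ell^*\mathcal I$. With \eqref{L2} this gives $\|w\|_2^2\le13\,\ell^*\mathcal I\,e^{2\Delta(s)/3}$. Therefore
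\[
\|w\|_2|u(x)|\le C(\ell^*)^{3/2}\widetilde w(x),\qquad0<x\le1/2.
\]
By \eqref{Lq} and \eqref{gain}, the $L^q$ norm of the right-hand side is at most $C(\ell^*)^{3/2}e^{\gamma\N-\ell^*/6}\le Ce^{\gamma\N}$.
\end{proof}

\subsection{The boundary condition.}

We need the standard description of the realizations by boundary values (see \cite{RK}). We derive it here because $V$ may be singular. For vector or operator-valued functions write $[Y,Z]:=Y^\dagger Z'-(Y')^\dagger Z$, so that
\begin{equation}\label{lagr}
[Y,Z]'=(\tau Y)^\dagger Z-Y^\dagger\tau Z.
\end{equation}
By \eqref{comp} and Proposition \ref{major}(a), all solutions of $\tau Y=k^2Y$ are bounded on $(0,1]$. Let $Y_1,Y_2$ solve $\tau Y=0$ with Cauchy data $(I,0)$ and $(0,I)$ at $x=1$. For a function $u$ with $\tau u\in L^1(0,1)$, put $\mathbf c_u=(\mathbf c_1,\mathbf c_2):=(-[Y_2,u],[Y_1,u])$. Then $u=Y_1\mathbf c_1+Y_2\mathbf c_2$ and $u'=Y_1'\mathbf c_1+Y_2'\mathbf c_2$. By \eqref{lagr}, $\mathbf c_u'=(Y_2^\dagger\tau u,-Y_1^\dagger\tau u)$ is integrable on $(0,1)$. So $\Gamma u:=\mathbf c_u(0+)\in\K^2$ exists, and
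\[
[u,\tilde u](0+)=\omega(\Gamma u,\Gamma\tilde u),\qquad\omega(\xi,\tilde\xi):=\langle\xi_1,\tilde\xi_2\rangle-\langle\xi_2,\tilde\xi_1\rangle .
\]
If $\tau u=k^2u$, then $\mathbf c_u'=k^2\mathcal A(x)\mathbf c_u$ with $\mathcal A$ bounded on $(0,1]$. Hence on such solutions the map $(u(1),u'(1))\mapsto\Gamma u$ is an invertible operator in $\K^2$, entire in $k$.

For $u\in\mathcal D$, Proposition \ref{local} shows that $u,u'\to0$ at infinity. Thus $(\tau u,\tilde u)-(u,\tau\tilde u)=-\omega(\Gamma u,\Gamma\tilde u)$ on $\mathcal D$. Cutting off the solutions of $\tau u=0$, we see that $\Gamma\mathcal D=\K^2$. Since $H=H^\dagger$, it follows that the subspace $\mathcal L:=\Gamma D[H]$ equals its own $\omega$-orthogonal complement, and that the domain of $H$ is
\[
D[H]=\{u\in\mathcal D:\Gamma u\in\mathcal L\}.
\]

\subsection{The scattering matrix and the resolvent.}

Fix $R\ge1$. Let $V_R$ be equal to $V$ on $(0,R)$ and to zero elsewhere, and put $M:=\int_R^\infty|V|$. The Jost solution $f(k,x)$ is the solution of $-f''+V_Rf=k^2f$ that equals $e^{ikx}I$ for $x\ge R$. It is entire in $k$. Evaluating the Wronskians at $x=R$, we find
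\begin{equation}\label{wr}
[f(\bar k),f(k)]=2ikI,\qquad[f(-\bar k),f(k)]=0.
\end{equation}

\begin{proposition}\label{smat}
There is a function $S(k)\in\mathcal B(\K)$, analytic near $\R\setminus\{0\}$ and unitary for real $k$, such that $\Psi(k,x):=f(-k,x)+f(k,x)S(k)$ satisfies $\Gamma(\Psi(k,\cdot)\xi)\in\mathcal L$ for all $\xi\in\K$.
\end{proposition}

\begin{proof}
Let $k\in\R\setminus\{0\}$. The map $(\alpha,\beta)\mapsto\Gamma(f(-k)\alpha+f(k)\beta)$ is an isomorphism of $\K^2$. By \eqref{wr} it pulls $\omega$ back to the form $2ik(\langle\beta,\tilde\beta\rangle-\langle\alpha,\tilde\alpha\rangle)$. The preimage of $\mathcal L$ is its own orthogonal complement for this form. So it is closed and $|\alpha|=|\beta|$ on it; that is, it is the graph of an isometry $S(k)$ between closed subspaces. If $\alpha$ is orthogonal to the domain of $S(k)$, then $(\alpha,0)$ lies in the graph, and so $\alpha=0$. The same argument applies to the range. Hence $S(k)$ is unitary.

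Let $\Pi$ be the orthogonal projector of $\K^2$ onto $\mathcal L^\perp$, and put $J(k):=\Pi\Gamma f(k)\in\mathcal B(\K,\mathcal L^\perp)$. This function is entire. For real $k\ne0$,
\[
\Pi\Gamma(f(-k)\alpha+f(k)\beta)=J(k)(\beta-S(k)\alpha).
\]
The left-hand side maps onto $\mathcal L^\perp$ and vanishes only if $\beta=S(k)\alpha$. So $J(k)$ is invertible, and $S(k)=-J(k)^{-1}J(-k)$ is the required continuation.
\end{proof}

With $\sigma:=1$ for $x\ge y$ and $\sigma:=-1$ for $x<y$, define
\begin{equation}\label{GR}
G_R(k;x,y):=\frac i{2k}\Big(f(k,x)S(k)f(-\bar k,y)^\dagger+f(\sigma k,x)f(\sigma\bar k,y)^\dagger\Big).
\end{equation}
By \eqref{wr}, every solution of $-u''+V_Ru=k^2u$ satisfies $2iku=f(k)[f(\bar k),u]-f(-k)[f(-\bar k),u]$. Apply this to the solution with Cauchy data $(0,I)$ at $y$. It shows that $G_R$ is continuous at $x=y$ and that $\partial_xG_R$ jumps there by $-I$. For $x<y$ we have $G_R=\frac i{2k}\Psi(k,x)f(-\bar k,y)^\dagger$. Thus $G_R$ is a Green function for $V_R$ that satisfies the boundary condition.

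Let $\operatorname{Im}k\ge0$, with $k$ close to a real point $k_0$ such that $|k_0|>2M$. Then $G_R=O(e^{-\operatorname{Im}k\,|x-y|})$ uniformly, and
\begin{equation}\label{far}
|G_R(k;x,y)|\le\frac{1+|S(k)|}{2|k|},\qquad x,y\ge R.
\end{equation}
So the series of kernels
\begin{equation}\label{born}
G:=\sum_{j\ge0}(-1)^jG_R\big((V-V_R)G_R\big)^j
\end{equation}
converges uniformly in $(k,x,y)$. If $g\in L^2$ has compact support in $\R^+$, then $u:=Gg$ is bounded and $u=G_R(g-(V-V_R)u)$. The function $g-(V-V_R)u$ is integrable and vanishes near zero. Hence $(\tau-k^2)u=g$ and $\Gamma u\in\mathcal L$. If $\operatorname{Im}k>0$, then also $u\in L^2$, so that $u=(H-k^2)^{-1}g$.

Stone's formula now gives the following. If $\phi$ is continuous with compact support in $(4M^2,\infty)$, then $\phi(H)$ has the integral kernel
\begin{equation}\label{stone}
\frac1{\pi i}\int_\R\phi(k^2)\,G(k;x,y)\,k\,dk.
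\end{equation}

\subsection{The derivative of the scattering matrix.}\label{deriv}

For $\lambda>0$ and a function $a$ of the real variable $k$, put
\[
\|a\|_{(\lambda)}:=\sup_{\lambda/2\le|k|\le2\lambda}\big(|a(k)|+\lambda|\dot a(k)|\big).
\]
This norm is submultiplicative. Set $b:=32/\lambda$. Let $w_\lambda$ be the majorant associated with $v(x)=b^2|V_R(bx)|+96^2$, extended by $1$ to $x\ge1$. We write
\[
N_\lambda:=\int_0^bx|V_R|,\qquad\mu_\lambda:=\int_b^\infty x|V_R|,\qquad E_\lambda:=e^{\mu_\lambda/4},\qquad D_\lambda:=\int_0^1w_\lambda^2\ge1.
\]
Proposition \ref{major} applies to $w_\lambda$ with $\N=N_\lambda+96^2/2$. Finally, let $m(k,x):=e^{-ikx}f(k,x)$.

\begin{proposition}\label{symb}
For all $\lambda>0$ and $x>0$,
\[
\|m(\cdot,x)\|_{(\lambda)}\le CE_\lambda\,w_\lambda(x/b),\qquad\|S\|_{(\lambda)}\le CE_\lambda^2D_\lambda.
\]
\end{proposition}

\begin{proof}
Let $\mu=\mu_\lambda$ and $\lambda/2\le|k|\le2\lambda$. We start from the usual Volterra equations (see \cite{DT}),
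\begin{equation}\label{volt}
\begin{split}
m(k,x)&=I+\int_x^\infty\frac{e^{2ik(z-x)}-1}{2ik}V_R(z)m(k,z)\,dz,\\
m'(k,x)&=-\int_x^\infty e^{2ik(z-x)}V_R(z)m(k,z)\,dz.
\end{split}
\end{equation}
The fraction is bounded by $1/|k|$, and its derivative in $k$ by $2z/|k|$. Moreover, $|k|^{-1}\int_b^\infty|V_R|\le\mu/16$. For $x\ge b$, Gronwall's inequality gives $|m|\le e^{\mu/16}$ and $|k\dot m|\le2\mu e^{\mu/8}$. Using also the second equation, we obtain
\[
\|m(\cdot,x)\|_{(\lambda)}+b\|m'(\cdot,x)\|_{(\lambda)}\le C(1+\mu)^2e^{\mu/8}\le CE_\lambda,\qquad x\ge b.
\]
Since $\|e^{\pm ikx}\|_{(\lambda)}\le33$ for $x\le b$, it follows that
\begin{equation}\label{atb}
\|f(\cdot,b)\|_{(\lambda)}+b\|f'(\cdot,b)\|_{(\lambda)}\le CE_\lambda.
\end{equation}
For $x<b$ write $f(k,x)=U_1(k,x)f(k,b)+U_2(k,x)\,bf'(k,b)$, where the solutions $U_1,U_2$ have Cauchy data $(I,0)$ and $(0,I/b)$ at $b$. They are entire in $k$, and by \eqref{comp} they are bounded by $w_\lambda(x/b)$ on the disc $|k|\le3\lambda$. Cauchy's estimate gives $\|U_j(\cdot,x)\|_{(\lambda)}\le2w_\lambda(x/b)$. This proves the first inequality.

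We turn to $S$. For real $k,\kappa\neq0$ we have $[\Psi(k),\Psi(\kappa)](0+)=0$ by Proposition \ref{smat}. So \eqref{lagr} gives
\[
[\Psi(k),\Psi(\kappa)](b)=(k^2-\kappa^2)\int_0^b\Psi(k)^\dagger\Psi(\kappa)\,dx.
\]
Differentiate in $\kappa$ at $\kappa=k$. We have $\dot\Psi=f(k)\dot S+\Xi$ with $\Xi:=-\dot f(-k)+\dot f(k)S$, and $[\Psi,f(k)]=2ikS^\dagger$ by \eqref{wr}. We arrive at the time delay formula
\begin{equation}\label{delay}
2ikS^\dagger\dot S=-2k\int_0^b\Psi^\dagger\Psi\,dx-[\Psi,\Xi](b).
\end{equation}
As $S$ is unitary, the integral is bounded by $CbE_\lambda^2D_\lambda$. By \eqref{atb}, the Wronskian is bounded by $CE_\lambda^2/(b\lambda)$. Since $b\lambda=32$, the second inequality follows.
\end{proof}

\section{The uniform $L^p-L^{p'}$ estimate.}\label{proofs}

The dilation $u(x)\mapsto u(rx)$ transforms $r^2H$ into a selfadjoint realization for the potential $\widetilde V(x)=r^2V(rx)$, and $N_{\widetilde V}(1)=N_V(r)$. Theorems \ref{main} and \ref{sob} are invariant under this change. So we may assume that $t=\pm1$. The two signs are treated in the same way, and we take $t=1$.

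From now on $\lambda$ runs over integer powers of $2$. Fix a smooth even function $\chi\ge0$, supported in $1/2\le|k|\le2$, with $\sum_\lambda\chi(k/\lambda)=1$ for $k\ne0$. Put
\[
T_\lambda:=e^{-iH}\chi\big(\sqrt{|H|}/\lambda\big)P_+.
\]
Then $\sum_\lambda T_\lambda=e^{-iH}P_+$ strongly in $L^2$. The estimates below hold uniformly for finite partial sums, and so they pass to the limit.

We recall van der Corput's lemma \cite[Chapter VIII]{St}. If on an interval a real phase $\varphi$ satisfies $|\ddot\varphi|\ge\kappa^2$, or if $\dot\varphi$ is monotone and $|\dot\varphi|\ge\kappa$, then $|\int e^{i\varphi}a|\le C\kappa^{-1}(\sup|a|+\int|\dot a|)$. Taking matrix elements extends this to operator-valued $a$. Together with the trivial estimate it gives, for $r\in\R$,
\begin{equation}\label{vdc}
\Big|\int_\R e^{-ik^2+ikr}\chi(k/\lambda)a(k)\,dk\Big|\le C\varepsilon_\lambda(r)\|a\|_{(\lambda)},
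\end{equation}
where $\varepsilon_\lambda(r):=1$ if $\lambda/2\le|r|\le8\lambda$, and $\varepsilon_\lambda(r):=\min(\lambda,\lambda^{-1})$ otherwise. Note that $\sum_\lambda\varepsilon_\lambda(r)\le C$.

For Theorem \ref{main} we take $R=1$ and $N:=N_V(1)$. Let $\Lambda$ be the smallest power of $2$ with $\Lambda\ge32+4M$. For $\lambda\ge\Lambda$ we have $b\le1$ and $N=N_\lambda+\mu_\lambda+M$.

\begin{proposition}\label{kern}
For $\lambda\ge\Lambda$, the operator $T_\lambda$ has a kernel that satisfies
\[
|T_\lambda(x,y)|\le Ce^{N-N_\lambda}D_\lambda\,w_\lambda(x/b)\,w_\lambda(y/b)\big(\varepsilon_\lambda(x+y)+\varepsilon_\lambda(x-y)\big).
\]
\end{proposition}

\begin{proof}
Put $X:=E_\lambda^4D_\lambda w_\lambda(x/b)w_\lambda(y/b)$, and insert \eqref{born} into \eqref{stone}. For real $k$,
\begin{equation}\label{phases}
-2ikG_R(k;x,y)=e^{ik(x+y)}m(k,x)S(k)m(-k,y)^\dagger+e^{ik|x-y|}m(\sigma k,x)m(\sigma k,y)^\dagger.
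\end{equation}
By Proposition \ref{symb} and \eqref{vdc}, the term $j=0$ contributes at most $CX(\varepsilon_\lambda(x+y)+\varepsilon_\lambda(x-y))$.

For $z\ge1$ we have $m(k,z)=I$. Hence $kG_R(k;x,z)V(z)G_R(k;z,y)$ is a sum of four terms $e^{ikr}a(k)$, with $r$ independent of $k$ and $\|a\|_{(\lambda)}\le C\lambda^{-1}|V(z)|X$. In the term with two factors $S$ we use Leibniz's rule: the factor that is not differentiated has norm one. By \eqref{vdc}, the term $j=1$ contributes at most $C\lambda^{-1}MX$.

By \eqref{far}, $k$ times the $j$th term of \eqref{born} is bounded by $CX(M/|k|)^j$, and $M/|k|\le1/2$ on the support of $\chi(k/\lambda)$. Integrating absolute values, we see that the terms with $j\ge2$ contribute at most $C\lambda^{-1}M^2X$ in total.

Finally, $\lambda^{-1}\le\varepsilon_\lambda$ and $(1+M)^2E_\lambda^4\le Ce^{M+\mu_\lambda}=Ce^{N-N_\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
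The range $8/7\le p\le2$ follows from the cases $p=8/7$ and $p=2$ by the Riesz--Thorin theorem. So let $q:=p'\ge8$, and let $\theta,\gamma$ be as in Proposition \ref{major}. Then $c_p=2\gamma\ge1$. We denote by $\one_r$ the multiplication by the characteristic function of $(0,r)$. With $T:=\sum_{\lambda\ge\Lambda}T_\lambda$ and $b=32/\lambda$, we write $e^{-iH}P_+=\sum_{j=0}^3\mathcal T_j$, where
\begin{align*}
\mathcal T_0&:=e^{-iH}P_+-T,&\mathcal T_1&:=T-\one_1T\one_1,\\
\mathcal T_2&:=\sum_{\lambda\ge\Lambda}(\one_1T_\lambda\one_1-\one_bT_\lambda\one_b),&\mathcal T_3&:=\sum_{\lambda\ge\Lambda}\one_bT_\lambda\one_b.
\end{align*}
Let $\mathcal E(\kappa)$ be the spectral projector of $H$ for $[0,\kappa^2]$.

\emph{The term $\mathcal T_0$.} If $u=\mathcal E(\Lambda)u$, then $\|\tau u\|_2\le\Lambda^2\|u\|_2$. On $(0,1)$ we use Proposition \ref{major}(c) with $v=|V|$. On $(1,\infty)$ we use Proposition \ref{local}, bounding the $L^q$ norm by the sum of the $L^2$ and $L^\infty$ norms. Since $\Lambda\le C(1+M)$,
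\[
\|\mathcal E(\Lambda)\|_{2\to q}\le C\Lambda^2\big(e^{\gamma(N-M)}+(1+M)^{3/2}\big)\le Ce^{\gamma N}.
\]
As $\mathcal T_0=\mathcal E(\Lambda)\mathcal T_0\mathcal E(\Lambda)$ and $\|\mathcal T_0\|_{2\to2}\le1$, duality gives $\|\mathcal T_0\|_{p\to q}\le Ce^{2\gamma N}$.

\emph{The terms $\mathcal T_1$ and $\mathcal T_2$.} Parts (a) and (b) of Proposition \ref{major} give $D_\lambda\|w_\lambda\|_\infty\le Ce^{4N_\lambda/3}$. If $\max(x,y)\ge b$, one of the weights in Proposition \ref{kern} equals $1$, and so
\[
|T_\lambda(x,y)|\le Ce^{4N/3}\big(\varepsilon_\lambda(x+y)+\varepsilon_\lambda(x-y)\big).
\]
Summing over $\lambda$, we get $\|\mathcal T_1\|_{1\to\infty}\le Ce^{4N/3}$. If $x,y\le1$, then $\varepsilon_\lambda(x\pm y)=\lambda^{-1}$. So the summand of $\mathcal T_2$ with index $\lambda$ has $L^1-L^\infty$ norm at most $C\lambda^{-1}e^{4N/3}$. These summands and $\mathcal T_1$ have norm at most $2$ in $L^2$. We interpolate each of them and sum, using $1-2\theta\ge3/4$:
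\[
\|\mathcal T_1\|_{p\to q}+\|\mathcal T_2\|_{p\to q}\le Ce^{\frac43(1-2\theta)N}\le Ce^{2\gamma N}.
\]
The last inequality is \eqref{tan} with $g=\gamma$ and $\ell=1/2$.

\emph{The term $\mathcal T_3$.} The $L^p-L^q$ norm of an integral operator is at most the $L^q$ norm of its kernel. By Proposition \ref{kern},
\begin{equation}\label{first}
\|\one_bT_\lambda\one_b\|_{p\to q}\le C\lambda^{-1-2\theta}e^{N-N_\lambda}D_\lambda\|w_\lambda\|_{L^q(0,1)}^2.
\end{equation}
If $q\ge80$, this is at most $C\lambda^{-1}e^{2\gamma N}$ by Proposition \ref{major}(b), and we can sum over $\lambda$.

Let $8\le q\le80$. By Proposition \ref{major}(a), the right-hand side of \eqref{first} is at most $C\lambda^{-1-2\theta}D_\lambda e^{2\gamma N}$. We need a second bound to cancel $D_\lambda$. If $u=\mathcal E(2\lambda)u$, then $b^2\|\tau u\|_2\le C\|u\|_2$. Proposition \ref{major}(c), applied to $u(bx)$ and the potential $b^2V(bx)$, gives
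\[
\|\one_b\mathcal E(2\lambda)\|_{2\to q}\le Cb^{\theta-1/2}D_\lambda^{-1/2}e^{\gamma N_\lambda}.
\]
Since $T_\lambda=\mathcal E(2\lambda)T_\lambda\mathcal E(2\lambda)$, duality gives $\|\one_bT_\lambda\one_b\|_{p\to q}\le C\lambda^{1-2\theta}D_\lambda^{-1}e^{2\gamma N}$. The geometric mean of the two bounds is
\[
\|\one_bT_\lambda\one_b\|_{p\to q}\le C\lambda^{-2\theta}e^{2\gamma N}\le C\lambda^{-1/40}e^{2\gamma N}.
\]
This is summable over $\lambda\ge\Lambda$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Now let $N:=N_V(\infty)$, and let $R\ge1$ be arbitrary. By Propositions \ref{symb} and \ref{major} with $q=\infty$, for all $\lambda,x,y>0$,
\begin{equation}\label{amp}
\|m(\cdot,x)\|_{(\lambda)}\le Ce^N,\qquad\|m(\cdot,x)\|_{(\lambda)}\|S\|_{(\lambda)}\|m(\cdot,y)\|_{(\lambda)}\le Ce^{2N}.
\end{equation}
Let $T_\lambda^R$ be the operator with kernel $\frac1{\pi i}\int e^{-ik^2}\chi(k/\lambda)G_R(k;x,y)\,k\,dk$. As $R\to\infty$ we have $M\to0$. By \eqref{born}, \eqref{stone} and \eqref{amp}, $T^R_\lambda\to T_\lambda$ in $\mathcal B(L^1,L^\infty)$ for each $\lambda$. It is therefore enough to bound $\sum_\lambda|\partial_xT^R_\lambda u(x)|$ uniformly in $R$ and $x$.

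By \eqref{GR} and the continuity of $G_R$, the function $-2ik\,\partial_x(G_Ru)(x)$ is a sum of three terms
\[
f'(\pm k,x)X(k)\int_\Omega f(\pm k,y)^\dagger u(y)\,dy.
\]
Here the signs are independent, $X$ is $S$ or $I$, and $\Omega$ is $\R^+$, $(0,x)$ or $(x,\infty)$. By \eqref{volt},
\begin{equation}\label{fprime}
f'(k,x)=ikf(k,x)-\int_x^\infty e^{ik(z-x)}V_R(z)f(k,z)\,dz.
\end{equation}
We substitute this for $f'(\pm k,x)$. In the part that carries the factor $k$, we use \eqref{fprime} again to express $kf(\pm k,y)^\dagger$ through $f'(\pm k,y)^\dagger$, and we integrate by parts in $y$.

The result is a sum of integrals and boundary values of expressions
\[
e^{ikr}Z\,m(\pm k,x_1)X(k)m(\pm k,y_1)^\dagger\xi,
\]
where $r,x_1,y_1$, the operator $Z$ and the vector $\xi$ do not depend on $k$. The total mass of $|Z||\xi|$ is at most $C(\|u\|_\infty+\|u'\|_1+\|V\|_1\|u\|_1)$, and $\|u\|_\infty\le\|u'\|_1$. The theorem follows from \eqref{vdc}, \eqref{amp} and $\sum_\lambda\varepsilon_\lambda(r)\le C$.
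\end{proof}

\begin{remark}[Star graphs]
Suppose that $V=\operatorname{diag}[V_1,\dots,V_n]$ and that $\int x|V_j|\le N$ for each $j$. Then $\int x|V|$ may be as large as $nN$. Nevertheless, for every selfadjoint vertex condition,
\[
\|e^{-itH}P_+\|_{1\to\infty}\le Ce^{8N/3}|t|^{-1/2}.
\]
Indeed, $f$ is diagonal. Applying the estimates of Section \ref{deriv} to each entry, we get $\|m(\cdot,x)\|_{(\lambda)}\le Ce^N$, $|\int_0^bf^\dagger f|\le Cbe^{2N/3}$, and \eqref{atb} with $e^{N/4}$ in place of $E_\lambda$. Then \eqref{delay} gives $\|S\|_{(\lambda)}\le Ce^{2N/3}$. We apply \eqref{vdc} to \eqref{phases}, sum over $\lambda$, and let $R\to\infty$ as in the last proof. We do not claim that $8/3$ is optimal.
\end{remark}

\begin{proof}[Proof of Theorem \ref{str}]
For $t,s\in\Omega$, Theorem \ref{main} gives $\|e^{-i(t-s)H}P_+\|_{r'\to r}\le Ce^{c_{r'}N}|t-s|^{-2/\rho}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/\rho}$ maps $L^{\rho'}(\R)$ into $L^\rho(\R)$, uniformly for $4\le\rho\le\infty$. The first estimate follows by the usual $TT^\dagger$ argument.

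Composing the first estimate with its dual gives the second one with the integral taken over all of $\Omega$. By the lemma of Christ and Kiselev \cite{CK}, an integral operator that is bounded from $L^{\tilde\rho'}$ to $L^\rho$, with $\tilde\rho'<\rho$, stays bounded when its kernel is restricted to $s<t$ or to $s>t$. The norm grows by an absolute factor here, because $\tilde\rho'\le4/3$ and $\rho\ge4$. We apply this on each side of $t_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
As in \cite{AW,NW}, we use the unitary map $\phi\mapsto(\phi(x),\phi(-x))$ onto $L^2(\R^+;\K^2)$. It changes $L^p$ norms by a factor of at most $\sqrt2$. It carries $H_\R$ to a selfadjoint realization for $V(x)=\operatorname{diag}[Q(x),Q(-x)]$, and $|V(x)|\le|Q(x)|+|Q(-x)|$. This proves the first assertion.

Let $Q$ be a measure. By scaling we take $t=1$. The proof of Theorem \ref{main} is unchanged if $P_+$ is replaced by $\phi(H)$, where $\phi:\R\to[0,1]$ is continuous, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Indeed, only $\mathcal T_0$ is affected. The mollifications $Q_\epsilon$ converge to $Q$ in the dual of the algebra $W_{1,2}(\R)$. So the corresponding operators $H_\epsilon$ converge to $H_\R$ in the norm resolvent sense, and $e^{-iH_\epsilon}\phi(H_\epsilon)\to e^{-iH_\R}\phi(H_\R)$ strongly. Moreover, $\limsup\int\min(|x|,1)|Q_\epsilon|\le\int\min(|x|,1)\,d|Q|$. We let $\epsilon\to0$, and then let $\phi$ increase to the characteristic function of $(0,\infty)$. The Strichartz estimates follow as before.
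\end{proof}

\section{Optimality of the constants.}\label{lower}

\begin{proof}[Proof of Theorem \ref{opt}]
Put $q:=p'$ and $\theta:=1/q\in[0,1/2]$. We have
\[
(1+H^2)^{-1}=\frac12\int_\R e^{-|t|}e^{-itH}dt,\qquad(1+iH)^{-1}=\int_0^\infty e^{-t}e^{-itH}dt.
\]
The first identity gives
\[
\|(1+iH)^{-1}\|_{2\to q}^2=\|(1+H^2)^{-1}\|_{p\to q}\le\sqrt\pi\,\sup_{t\ne0}|t|^{1/p-1/2}\|e^{-itH}\|_{p\to q}.
\]
The second gives $\|(1+iH)^{-1}\varphi\|_q\le\|e^{-itH}\varphi\|_{L^\rho(\R,L^q)}$. So it suffices to find $V$ with $P_+=I$, and $u\in D[H]$, such that
\begin{equation}\label{goal}
\|u\|_2+\|Hu\|_2\le C,\qquad\|u\|_q\ge C^{-1}e^{c_pN/2}.
\end{equation}
If $N$ is below an absolute constant, we take $V=0$ and a fixed $u\in C_0^\infty(\R^+)$. So let $N$ be large.

For $0<a\le1/2$ and $L>0$, define
\[
\ell_0(s):=a\Big(1-\frac2{2+s}+\frac2{2+L-s}\Big),\qquad0\le s\le L,
\]
and $\ell_0:=0$ elsewhere. This function has values in $[0,1]$ and total variation at most $2$. Moreover, $\int\ell_0=aL$ and $\int\ell_0^2\le a^2L+1$. For $0\le s\le L$,
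\[
\int_0^s\ell_0=as+2a\log h(s),\qquad h(s):=\frac{2(2+L)}{(2+s)(2+L-s)}\le\frac2{2+s}+\frac2{2+L-s}.
\]
Hence $\exp(-s+2\int_0^s\ell_0)=e^{-(1-2a)s}h^{4a}\le e^{-s}+h^2$ on $[0,L]$. For $s\ge L$ this exponential is at most $e^{L-s}$. Its integral over $\R^+$ is therefore at most $10$.

Let $\ell$ be the convolution of $\ell_0$ with a probability density in $C_0^\infty(0,1)$. Put
\[
\psi(x):=\exp\int_{-\infty}^{-\log x}\ell(s)\,ds,\qquad V:=\psi''/\psi,\qquad\delta:=e^{-L-1}.
\]
Then $\psi=1$ for $x\ge1$, $\psi=e^{aL}$ for $x\le\delta$, and $V\in C_0^\infty(\R^+)$. Since $\int_0^s\ell\le\int_0^s\ell_0$, we have $\int_0^1\psi^2\le10$. As in \eqref{ric}, $x^2V=d\ell/ds+\ell+\ell^2$ with $x=e^{-s}$. Consequently
\begin{equation}\label{cost}
\int x|V|\,dx\le(a+a^2)L+C_1,
\end{equation}
with $C_1=3$. This is our potential in the Neumann case.

For the other two cases, fix smooth nondecreasing functions $\zeta$ and $\zeta_0$. We require that $\zeta(x)=x$ for $x\le1/4$ and $\zeta(x)=1$ for $x\ge1/2$, and that $\zeta_0(x)=1$ for $x\le1/2$ and $\zeta_0(x)=x$ for $x\ge2$. In the Dirichlet case we redefine $\psi$ on $(0,\delta]$ as $e^{aL}\zeta(x/\delta)$. On the full-line we define $\psi$ on $(-\infty,\delta]$ as
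\[
e^{aL}\zeta\big(\epsilon\,\zeta_0(x/(\epsilon\delta))\big),\qquad\epsilon:=e^{-aL}/8,
\]
so that $\psi=1/8$ for $x\le0$. In both cases $V:=\psi''/\psi$ is again in $C_0^\infty(\R^+)$. Since $\int x|\psi''/\psi|\,dx$ is invariant under dilations, \eqref{cost} remains true with a larger absolute $C_1$.

In all three cases $\psi$ is a positive solution of $\tau\psi=0$, and on the half-line it satisfies the boundary condition. So the quadratic form of $H$ equals $\int\psi^2|(u/\psi)'|^2$ on a core, and $H\ge0$. Zero is not an eigenvalue, because $V$ has compact support. Thus $P_+=I$.

Let $u:=\eta\psi$, where $\eta\in C_0^\infty(-2,2)$ is fixed and equals $1$ on $[-1,1]$. Then $u\in D[H]$ and $Hu=-\eta''\psi$, so that $\|u\|_2+\|Hu\|_2\le C$. Since $u=e^{aL}$ on $[\delta/2,\delta]$, we have $\|u\|_q\ge C^{-1}e^{(a-\theta)L}$. Take $L=(N-C_1)/(a+a^2)$. Then $\int x|V|\le N$ and
\[
\|u\|_q\ge C^{-1}\exp\Big(\frac{a-\theta}{a+a^2}(N-C_1)\Big).
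\]
The fraction equals $c_p/2$ for $a=\theta+\sqrt{\theta+\theta^2}$ if $0<\theta\le1/8$, and for $a=1/2$ if $\theta\ge1/8$. If $\theta=0$, the choice $a=1/N$ makes it at least $1-1/N$. This proves \eqref{goal}.
\end{proof}

\end{document}
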